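\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[Breaking of scale invariance for heavy-tailed polymers]{Directed Polymers with Heavy Tails in High Dimension: Breaking of Scale Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the energy--entropy variational problem for a directed polymer of length $n$ in $d+1$ dimensions, in a Poisson environment with tail index $\alpha$. For $\alpha>d+1$ its value grows linearly, and the Flory argument suggests that what remains after recentering is scale invariant. We solve the problem as $d\to\infty$ with $\alpha/d>1$ fixed, and find that scale invariance breaks down. If $1<\alpha/d<3/2$, then for all $n\le\exp(d^{1/10})$ the value is $\mu_dn-An^\chi-\Delta(n)+o(n^\chi)$. Here $\chi=d/(2\alpha-d)$, the constant $A$ is explicit, and $\Delta(n)$ is comparable to the $\chi$-th power of the distance from $n$ to the nearest power of two. The optimal path oscillates with $\log n$ as well. The model has no built-in hierarchy: the ratio two is selected by the optimization. The limit $n\to\infty$ at fixed $d$ is left open.
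\end{abstract}
\maketitle

\section{Introduction}

The directed polymer of Huse and Henley \cite{HH} is a random walk in $d$ dimensions which is rewarded for the weights it meets in a random space-time environment. When disorder is strong, the walk follows a path that best trades the collected weight against the entropic cost of reaching it. A basic tenet of the subject is that the result forgets the microscopic scale. Once a term linear in the length $n$ is removed, the energy and the path should have a scale-invariant limit.

Heavy tails offer a setting in which this can be tested. Suppose that a weight exceeds $t$ with probability of order $t^{-\alpha}$. For $d=1$ and $\alpha<2$ the scaling limit is a variational problem over a Poisson field of weights. This was shown by Hambly and Martin \cite{HM} at zero temperature and by Auffinger and Louidor \cite{AL} when energy and entropy compete. Berger and Torri \cite{BT} treated the temperatures at which the entropy is quadratic, confirming a conjecture of Dey and Zygouras \cite{DZ}. Non-directed polymers in higher dimension are studied in \cite{BTW}. These proofs rely on the fact that finitely many weights carry almost all of the energy.

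This fails for $\alpha>d+1$, where small weights produce a linear term (see \cite{BSV} for the threshold of linear growth in last passage percolation). The Flory argument \cite{Z,K,BBP} predicts that the large weights still govern the fluctuations, as long as $\alpha$ is not too large, and that these have order $n^{(d+2)/(2\alpha-d)}$. The natural expectation, expressed for $d=1$ in \cite{GLBR,DZ}, is that the recentered energy again has a scaling limit.

We examine this expectation for large $d$, a limit long used in the physics of elastic manifolds \cite{MP}, and find that it fails there. We work directly with the quadratic energy--entropy problem, with discrete time as the only small-scale cutoff. As $d\to\infty$ the mean energy converges to the solution of an explicit recursion [Theorem~\ref{thm:limit}]. For $d<\alpha<3d/2$ the energy is self-averaging, and the recursion stays accurate from each scale to the next over a very long range of lengths [Theorem~\ref{thm:compare}]. It follows that the recentered energy oscillates in $\log_2n$ at leading order, for all $n\le\exp(d^{1/10})$ [Theorem~\ref{thm:osc}]. In particular there is no scale-invariant limit when the dimension is at least $(\log n)^{11}$ [Corollary~\ref{cor:nolimit}]. The optimal path shows the same effect. It collects its largest weight at half time if $n$ is a power of two, and at a macroscopic distance from half time for certain other $n$ [Theorem~\ref{thm:path}].

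The mechanism is simple. The largest weight on the path divides it into two shorter optimal paths; this recursive picture appears in \cite{HM,GLBR}. In high dimension the preferred division is into nearly exact halves. An energetic advantage of length $m$ over nearby lengths is therefore inherited twice by length $2m$, while the natural energy scale grows only by the factor $2^\chi<2$. Memory of the cutoff is thus amplified. Related oscillations are known for divide-and-conquer recurrences \cite{HJT}, fragmentation trees \cite{JN} and hierarchical models \cite{DG}. In those examples the splitting rule is part of the definition.

The same amplification acts on errors, and this is the main obstacle in the proof. A first moment bound with one temperature for each size of weight, as for the generalized random energy model \cite{D}, only reaches lengths polynomial in $d$. To go further we show that a convexity theorem of Chen \cite{C} for Gaussian vectors applies to a suitably truncated heavy-tailed environment. When $\chi>1/2$, it damps the errors faster than the recursion amplifies them.

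The results fall short of deciding what happens when $d$ is fixed and $n\to\infty$. For fixed large $d$ they show that convergence cannot set in before $n=\exp(d^{1/10})$. We believe that it never does, but our errors could in principle erase the oscillation at later scales. Nothing here bears on $d=1$.

\section{Setup and Results}

Fix $H\in(0,1)$. For $d\ge3$ put
\[
\alpha=\frac dH,\qquad \chi=\frac{H}{2-H}=\frac{d}{2\alpha-d}\in(0,1).
\]
The Flory exponent is $\chi(1+2/d)$, so $n^\chi$ is asymptotic to the Flory scale whenever $\log n=o(d)$. Positive constants $c,C$ depend only on $H$ and may change from line to line. ``Large $d$'' means larger than such a constant.

Let $\cP_1,\cP_2,\dots$ be independent Poisson processes on $\R^d\times(0,\infty)$ with intensity
\[
\varrho_d\,dx\;\alpha w^{-\alpha-1}dw,\qquad \varrho_d=\Big(\frac{d}{2\pi e}\Big)^{d/2}.
\]
Set $\pi_t(x)=w$ if $(x,w)\in\cP_t$, and $\pi_t(x)=0$ if there is no such point. For integers $0\le s<t$ and $x,y\in\R^d$ define
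\begin{equation}\label{eq:L}
L(s,x;t,y)=\sup_{x_s=x,\ x_t=y}\Big\{\sum_{i=s+1}^{t-1}\pi_i(x_i)-\frac12\sum_{i=s+1}^{t}|x_i-x_{i-1}|^2\Big\}.
\end{equation}
We write $L_n=L(0,0;n,0)\ge0$ and $V(n)=\E L_n$. The choice of $\varrho_d$ is only a normalization. By the dilation $(x,w)\mapsto(bx,b^2w)$, changing it, or multiplying the weights by a coupling constant, multiplies $L_n$ by a constant in law.

For each $\epsilon>0$, the probability that $\sup_x(\pi_t(x)-\epsilon|x|^2)$ exceeds $y$ is $O(y^{d/2-\alpha})$. Hence $V(n)<\infty$. Since $\pi_t$ is upper semicontinuous, it also follows that a maximizing path exists almost surely. By superadditivity $\mu_d=\lim_nV(n)/n$ exists in $(0,\infty]$.

Set
\[
\tau(a,b)=\frac{ab}{a+b},\qquad K=\frac{H^\chi}{1+\chi},\qquad A=\frac{K}{2^{1+\chi}-4^\chi}.
\]
A function $F$ on $\{1,\dots,N\}$, or on all positive integers, is a \emph{supersolution} if
\[
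F(a+b)\ge F(a)+F(b)+K\tau(a,b)^\chi
\]
whenever $a+b$ is in its domain. Adding a linear function preserves this property. The least supersolution vanishing at $1$ is given by
\begin{equation}\label{eq:v}
v(1)=0,\qquad v(n)=\max_{a+b=n}\big\{v(a)+v(b)+K\tau(a,b)^\chi\big\}.
\end{equation}
Let $D(n)$ be the distance from $n$ to $\{1,2,4,8,\dots\}$. Errors will be measured by
\[
\eta_n=\frac{n^{2/d}\log(dn)}{\sqrt d},\qquad \theta_n=\eta_n\log(dn).
\]
The first result identifies the limit $d\to\infty$.

\begin{thm}\label{thm:limit}
The function $V$ is a supersolution, and for all $n\ge1$,
\begin{gather}
v(n)\le V(n)\le v(n)+C\eta_n^\chi\,n,\label{eq:limit}\\
cD(n)^\chi\le An-An^\chi-v(n)\le CD(n)^\chi.\label{eq:vosc}
\end{gather}
\end{thm}

The error in \eqref{eq:limit} exceeds $n^\chi$ once $n$ is larger than a power of $d$. The next theorem allows us to restart the recursion at any scale $m$, with an error that is small relative to that scale. \emph{In the remaining statements of this section, $2/3<H<1$.} Equivalently, $d<\alpha<3d/2$, or $1/2<\chi<1$.

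\begin{thm}\label{thm:compare}\mbox{}
\begin{enumerate}
\item For all $n\ge1$, $\E|L_n-V(n)|\le C\eta_nn^\chi$.
\item Let $1\le m\le N$, and let $F$ be a supersolution on $\{1,\dots,N\}$ with $F\ge V$ on $\{1,\dots,m\}$. Then
\[
V(n)\le F(n)+C\theta_N\,m^{\chi-1}n\qquad\text{for all }n\le N.
\]
\end{enumerate}
\end{thm}

Our main result concerns the quantity
\[
\Delta(n)=\mu_dn-An^\chi-V(n).
\]

\begin{thm}\label{thm:osc}
For large $d$ we have $A\le\mu_d\le A+Cd^{-1/2}\log^2d$. Moreover, for all $n\le\exp(d^{1/10})$,
\begin{equation}\label{eq:osc}
c\,\big(D(n)-Cd^{-1/5}n\big)_+^\chi\le\Delta(n)\le C\,\big(D(n)+d^{-1/5}n\big)^\chi.
\end{equation}
\end{thm}

\begin{cor}\label{cor:nolimit}
Let $d\to\infty$ and $n=n(d)\to\infty$ with $\log n=o(d^{1/10})$. Suppose that $n/2^{k}\to y\in[1,2)$ for some integers $k=k(d)$. For $t>0$ put
\[
X_d(t)=n^{-\chi}\big(L_{\lfloor nt\rfloor}-\mu_d\lfloor nt\rfloor\big).
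\]
Then $X_d(t)$ is tight, and it converges in probability to $-At^\chi$ if and only if $yt\in2^{\Z}$. There are no constants $b_d$ and $A'$ such that $X_d(t)+b_dt\to-A't^\chi$ in probability for all $t>0$.
\end{cor}

By Theorem~\ref{thm:compare}(1), subsequential limits of $X_d$ are deterministic. The corollary says that none of them is scale invariant, and that each of them determines the phase $y$.

Finally, consider a maximizing path for $L_n$. Let $W_n$ be the largest weight on it and $T_n$ the time at which that weight is collected. The following holds for any choice of maximizer.

\begin{thm}\label{thm:path}\mbox{}
\begin{enumerate}
\item If $n=n(d)$ is a power of two with $2\le n\le\exp(d^{1/10})$, then $T_n/n\to1/2$ and $W_n/n^\chi\to(H/4)^\chi$ in probability as $d\to\infty$.
\item There are $c_0,C_0>0$, depending only on $H$, with the following property. For large $d$, every interval $[m,C_0m]\subset[1,\exp(d^{1/10})]$ contains an integer $n$ such that
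\[
\P\big(|T_n/n-1/2|\le c_0\big)\le d^{-1/8}.
\]
\end{enumerate}
\end{thm}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts about the recursion and introduces two truncations of the environment. Theorems~\ref{thm:limit} and~\ref{thm:compare} are proved in Section~\ref{sec:compare}, and the other three results in Section~\ref{sec:osc}. The propositions of Section~\ref{sec:prelim} are proved in Section~\ref{sec:deferred}.

\section{Preliminaries}\label{sec:prelim}

Throughout this section $H\in(0,1)$ is arbitrary.

\subsection{Supersolutions and Uneven Splits}
The cost of splitting a length unevenly is measured by
\[
q(a,b)=A\big(a^\chi+b^\chi-(a+b)^\chi\big)-K\tau(a,b)^\chi.
\]
For any $\mu\in\R$, the function $\mu n-An^\chi-\Phi(n)$ is a supersolution exactly when
\begin{equation}\label{eq:sub}
\Phi(a+b)\le\Phi(a)+\Phi(b)+q(a,b).
\end{equation}
For $x>0$ and $0\le r\le1/10$, let $D_r(x)$ be the distance from $x$ to $\bigcup_{j\in\Z}2^j[1-r,1+r]$. Thus $D_0(n)=D(n)$ and $D_r(n)\ge D(n)-2rn$.

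\begin{prop}\label{prop:q}
For $a\le b$ we have $q(a,b)=\tau(a,b)^\chi Q(b/a)$, where $Q$ is smooth and strictly increasing on $[1,\infty)$ and $Q(1)=0$.
\end{prop}

\begin{prop}\label{prop:barrier}
There is $\kappa=\kappa(H)>0$ such that $\kappa D_r^\chi$ satisfies \eqref{eq:sub} for every $r\in[0,1/10]$.
\end{prop}

\begin{prop}\label{prop:upper}
Let $N\ge2$ and $r\in[0,1/10]$, and let $\Phi$ satisfy \eqref{eq:sub} on $\{1,\dots,N\}$. Suppose that for each $j\ge0$ with $2^j\le2N/3$ there is an integer $k_j$ with
\[
|k_j-2^j|\le r2^j,\qquad \Phi(k_j)\le r2^{j\chi}.
\]
Then $\Phi(n)\le C(D(n)+rn)^\chi$ for all $n\le N$.
\end{prop}

\subsection{Truncated Environments and Exponential Means}
Let $u>0$. We write $L^{[u]}$ for \eqref{eq:L} with all weights larger than $u$ deleted. We write $L^u$ for \eqref{eq:L} with each weight $w$ replaced by
\[
\psi_u(w)=\begin{cases}w,&w\le u,\\ u+u\log(w/u),&w>u.\end{cases}
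\]
Then $L^{[u]}\le L^u\le L$, and $V^u(n)=\E L^u_n$ increases to $V(n)$ as $u\to\infty$. The function $\psi_u(w)$ is convex in $\log w$. Comparison with a tangent line gives
\begin{equation}\label{eq:tangent}
\psi_u(w)\ge u'+u'\log(w/u')\qquad\text{for }0<u'\le u,\ w>0.
\end{equation}
Each $\cP_t$ is invariant under spatial translations. Subtracting a linear function from the paths therefore shows that
\begin{equation}\label{eq:shear}
L(s,x;t,y)\ \text{ has the law of }\ L_{t-s}-\frac{|y-x|^2}{2(t-s)}.
\end{equation}
This variable depends only on the $\cP_i$ with $s<i<t$. Both statements hold for the truncations too.

For $\lambda>0$ let $\av{X}{\lambda}=\lambda^{-1}\log\E e^{\lambda X}$. This is nondecreasing in $\lambda$ and at least $\E X$. The following consequence of Chen's theorem is the reason for using $\psi_u$.

\begin{prop}\label{prop:convex}
For $0<\lambda'<\lambda$,
\[
\av{L^u_n}{\lambda'}-V^u(n)\le\frac{\lambda'}{\lambda}\big(\av{L^u_n}{\lambda}-V^u(n)\big).
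\]
\end{prop}

We end with two computations. For $\tau>0$ set
\[
u_\tau=(H\tau)^\chi,\qquad G(u,\tau)=\frac{u}{1+\chi}\Big(1+\log\frac{u_\tau}{u}\Big).
\]
Then
\begin{equation}\label{eq:Gmax}
K\tau^\chi-G(u,\tau)=\frac{u}{1+\chi}\Big(\frac{u_\tau}{u}-1-\log\frac{u_\tau}{u}\Big)\ge0,
\end{equation}
with equality at $u=u_\tau$. Using $d=H\alpha$ and $H/2=\chi/(1+\chi)$, one checks by taking logarithms that
\begin{equation}\label{eq:identity}
\varrho_d\,e^{\alpha}u^{-\alpha}\Big(\frac{2\pi\tau u}{\alpha}\Big)^{d/2}=e^{\alpha G(u,\tau)/u}.
\end{equation}

Weights will be added in bands of logarithmic width $\delta$, and weights near $u$ will be treated at inverse temperature $\lambda_u$, where
\[
\delta=d^{-1/2},\qquad \lambda_u=\frac{\alpha-1}{u}.
\]
If $w=ue^y$ with $y>-\delta$, then $\psi_u(w)\le u(1+y+\delta^2/2)$. Since $\alpha\delta^2=1/H$, this gives $\lambda_u\psi_u(w)-\alpha y\le\alpha-y+C$. Also $(\alpha/(\alpha-1))^{d/2}\le C$. Hence \eqref{eq:identity} yields
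\begin{equation}\label{eq:band}
\varrho_d\Big(\frac{2\pi\tau}{\lambda_u}\Big)^{d/2}\int_{e^{-\delta}u}^\infty e^{\lambda_u\psi_u(w)}\,\alpha w^{-\alpha-1}dw\le Cd\,e^{\alpha G(u,\tau)/u}.
\end{equation}

\section{Self-Averaging and Comparison}\label{sec:compare}

We state four lemmas, deduce Theorems~\ref{thm:limit} and~\ref{thm:compare} from them, and then prove the lemmas. The first gives the gain from joining two paths at a well-chosen weight.

\begin{lem}\label{lem:insert}
For $a,b\ge1$ and $0<u'\le u$,
\[
V^u(a+b)\ge V^u(a)+V^u(b)+G(u',\tau(a,b))_+.
\]
In particular $V^u$ is a supersolution on $\{1,\dots,N\}$ if $u\ge N^\chi$, and $V$ is a supersolution.
\end{lem}

The second is a converse. A function which already accounts for this gain remains an upper bound, up to a small error, when more weights are added.

\begin{lem}\label{lem:step}
Let $u>0$ and $F:\{1,\dots,N\}\to\R$.
\begin{enumerate}
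\item Suppose that $F(a+b)\ge F(a)+F(b)+G(u,\tau(a,b))_+$ for $a+b\le N$, and that $\av{L_n^{[e^{-\delta}u]}}{\lambda_u}\le F(n)$ for $n\le N$. Then
\[
\av{L^u_n}{\lambda_u}\le F(n)+C\delta\eta_Nu^{1-1/\chi}n\qquad(n\le N).
\]
\item Suppose that $F$ is a supersolution and $\av{L_n^{[u]}}{\lambda_u}\le F(n)$ for $n\le N$. Then
\[
V(n)\le F(n)+C\eta_Nu^{1-1/\chi}n\qquad(n\le N).
\]
\end{enumerate}
\end{lem}

The exponent $1-1/\chi$ is negative, so the smallest weights cause the largest errors. The third lemma shows that, when the exponential mean is compared with the true mean, only the error of the largest weights remains. This is the key use of $\chi>1/2$.

\begin{lem}\label{lem:selfav}
If $\chi>1/2$, then for all $u>0$ and $n\le N$,
\[
\av{L^u_n}{\lambda_u}\le V^u(n)+C\eta_Nu^{1-1/\chi}n.
\]
\end{lem}

The last lemma bounds the price of cutting a path that has no large weights.

\begin{lem}\label{lem:cut}
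For $a+b\le N$,
\[
\av{L^{[u]}_{a+b}}{\lambda_u}\le\av{L^{[u]}_a}{\lambda_u}+\av{L^{[u]}_b}{\lambda_u}+u\log(dN).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemma~\ref{lem:insert}, $V$ is a supersolution. Since $V(1)=0$, we get $V\ge v$. For every $u>0$ we have $L_n^{[u]}\le un\le v(n)+un$. Lemma~\ref{lem:step}(2), with $N=n$, therefore gives
\[
V(n)\le v(n)+\big(u+C\eta_nu^{1-1/\chi}\big)n.
\]
The choice $u=\eta_n^\chi$ proves \eqref{eq:limit}.

By Proposition~\ref{prop:barrier}, $An-An^\chi-\kappa D(n)^\chi$ is a supersolution. It vanishes at $1$, so it dominates $v$. This is the lower bound in \eqref{eq:vosc}. The function $\Phi(n)=An-An^\chi-v(n)$ satisfies \eqref{eq:sub}. Since $\Phi(1)=0$ and $q(a,a)=0$, we have $\Phi(2^j)\le0$ for all $j$. Proposition~\ref{prop:upper} with $r=0$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
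For part (1) take $N=n$ and $u=n^\chi$. By Lemmas~\ref{lem:insert} and~\ref{lem:selfav}, the function $F(k)=V^u(k)+C\eta_nu^{1-1/\chi}k$ satisfies the assumptions of Lemma~\ref{lem:step}(2). Hence $\E(L_n-L_n^u)\le C\eta_nn^\chi$. Put $X=L^u_n-V^u(n)$. By Jensen's inequality and Lemma~\ref{lem:selfav},
\[
\E X_+\le\lambda_u^{-1}\log\big(1+\E e^{\lambda_uX}\big)\le\lambda_u^{-1}\log2+C\eta_nn^\chi\le C\eta_nn^\chi.
\]
Part (1) follows, because $\E|L_n-V(n)|=2\E(L_n-V(n))_+\le2\E(L_n-L^u_n)+2\E X_+$.

For part (2) take $u=K(m/5)^\chi/\log(dN)$. Let $R=C\eta_Nu^{1-1/\chi}$ be the coefficient in Lemma~\ref{lem:selfav}. We claim that
\[
\av{L^{[u]}_n}{\lambda_u}\le F(n)+Rn\qquad(n\le N).
\]
For $n\le m$ this follows from that lemma, as $V^u\le V\le F$ there. For $n>m$ we use induction. Write $n=a+b$ with $a=\lfloor n/2\rfloor$. Then $\tau(a,b)\ge n/5$, so $u\log(dN)\le K\tau(a,b)^\chi$. Lemma~\ref{lem:cut} and the supersolution property of $F$ complete the induction step.

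Now Lemma~\ref{lem:step}(2) gives $V(n)\le F(n)+CRn$. Since $1/\chi-1<1$, we have $R\le C\theta_Nm^{\chi-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
Let $\tau=\tau(a,b)$. Give each $(x,w)\in\cP_a$ the score $u'+u'\log(w/u')-|x|^2/(2\tau)$. By \eqref{eq:identity}, the expected number of scores above $y$ is
\[
\exp\big\{\alpha\,(G(u',\tau)-y)/u'\big\}.
\]
The top score is therefore $G(u',\tau)$ plus $u'/\alpha$ times a standard Gumbel variable, which has positive mean.

Restrict to paths that visit the point with the top score. The two remaining optimizations use only processes independent of $\cP_a$. By \eqref{eq:shear}, given $\cP_a$ they contribute on average $V^u(a)+V^u(b)-|x|^2/(2\tau)$. Together with \eqref{eq:tangent} this proves the inequality with $G$ in place of $G_+$. Restricting instead to paths with $x_a=0$ proves it with $0$ in place of $G_+$. For the last assertions take $u'=u_\tau\le N^\chi$, and then let $u\to\infty$.
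\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
For part (1) write $\lambda=\lambda_u$. Given a path, let $t_1<\dots<t_k$ be the times at which it collects a weight above $e^{-\delta}u$. Put $t_0=0$, $t_{k+1}=n$ and $m_i=t_i-t_{i-1}$. Between consecutive such times, the value of the path is at most the corresponding $L^{[e^{-\delta}u]}$.

Bound $e^{\lambda L_n^u}$ by the sum over $k\ge0$, over the times $t_i$, and over the points of $\cP_{t_1},\dots,\cP_{t_k}$. The points and the intermediate pieces involve disjoint sets of times, so they are independent. We take expectations using \eqref{eq:shear} and the hypothesis, and integrate out the positions in order of time. The $i$-th Gaussian integral contributes $(2\pi\tau_i/\lambda)^{d/2}$, where
\[
\tau_i=\tau(t_i,m_{i+1})\le m_{i+1}.
\]
By \eqref{eq:band} we obtain
\[
\E e^{\lambda L^u_n}\le\sum_{k\ge0}\ \sum_{0<t_1<\dots<t_k<n}\ \prod_{i=1}^{k+1}e^{\lambda F(m_i)}\prod_{i=1}^kCd\,e^{\alpha G(u,\tau_i)/u}.
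\]
Repeated use of the assumption on $F$ gives $\sum_iF(m_i)\le F(n)-\sum_iG(u,\tau_i)_+$.

Let $\tau_*=(u/e)^{1/\chi}/H$, so that $G(u,\tau)/u=\frac H2\log(\tau/\tau_*)$. Then
\[
Cd\,e^{\alpha G(u,\tau)/u-\lambda G(u,\tau)_+}=Cd\,\min\big\{(\tau/\tau_*)^{H/2},(\tau/\tau_*)^{d/2}\big\}=:h(\tau).
\]
The function $h$ is increasing, so $h(\tau_i)\le h(m_{i+1})$. It follows that $\E e^{\lambda L_n^u}\le e^{\lambda F(n)}Z(n)$, where $Z$ is defined by
\[
Z(n)=1+\sum_{m=1}^{n-1}h(m)Z(n-m).
\]

Let $B=CdN$, with $C\ge1$ the constant in $h$. For $m\ge1$ put $y=B^{2/d}m/\tau_*$. If $y\le1$ then $Nh(m)\le y^{d/2}\le y$. If $y\ge1$ then $Nh(m)\le By$. In both cases $Nh(m)\le(1+B)^y-1$. That is,
\[
h(m)\le\frac{e^{\gamma m}-1}{N},\qquad\text{where }\gamma=\frac{B^{2/d}\log(1+B)}{\tau_*}.
\]
By induction $Z(n)\le e^{\gamma n}$ for $n\le N$, since each term $h(m)Z(n-m)$ is then at most $(e^{\gamma n}-1)/N$. Finally,
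\[
\frac\gamma\lambda\le C\,\frac{N^{2/d}\log(dN)}{d}\,u^{1-1/\chi}=C\delta\eta_Nu^{1-1/\chi},
\]
which proves part (1).

For part (2) let $u_j=e^{j\delta}u$. Recall that $\lambda_{u_j}$ decreases in $j$, that $L^{[u_j]}\le L^{u_j}$, and that $G_+\le K\tau^\chi$. We may therefore apply part (1) at $u_1,u_2,\dots$ in turn, each time adding the linear error to $F$. This gives
\[
V^{u_j}(n)\le\av{L_n^{u_j}}{\lambda_{u_j}}\le F(n)+C\delta\eta_Nn\sum_{i\ge1}u_i^{1-1/\chi}\le F(n)+C\eta_Nu^{1-1/\chi}n.
\]
Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selfav}]
Define
\[
R(u)=\max_{n\le N}\frac{\av{L^u_n}{\lambda_u}-V^u(n)}{n},
\]
and write $u'=e^{-\delta}u$. The inequality
\[
\av{L_n^{[u']}}{\lambda_u}\le V^u(n)+\rho n\qquad(n\le N)
\]
holds for two values of $\rho$. It holds for $\rho=u$, since $L_n^{[u']}\le un$ and $V^u\ge0$. It also holds for $\rho=e^{-\delta}R(u')$, by Proposition~\ref{prop:convex}. Indeed, $L^{[u']}\le L^{u'}$, $V^{u'}\le V^u$ and $\lambda_u=e^{-\delta}\lambda_{u'}$.

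By Lemma~\ref{lem:insert} we may apply Lemma~\ref{lem:step}(1) to $F(n)=V^u(n)+\rho n$. Thus
\[
R(u)\le\min\{u,\,e^{-\delta}R(u')\}+C\delta\eta_Nu^{1-1/\chi}.
\]
Put $\widehat R(u)=u^{1/\chi-1}R(u)$. The first choice of $\rho$ shows that $\widehat R$ is finite, and bounded as $u\to0$. The second gives
\[
\widehat R(u)\le e^{-\delta(2-1/\chi)}\,\widehat R(e^{-\delta}u)+C\delta\eta_N.
\]
Since $2-1/\chi>0$, iteration yields $\widehat R(u)\le C\eta_N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Write $\lambda=\lambda_u$ and
\[
Y(x)=L^{[u]}(0,0;a,x)+L^{[u]}(a,x;a+b,0).
\]
Take any path for $L^{[u]}_{a+b}$, with value $\ell$, and let $z=(x_{a-1}+x_{a+1})/2$. Moving $x_a$ to $x$ loses a weight of at most $u$, and raises the quadratic cost by at most $|x-z|^2$. Hence $Y(x)\ge\ell-u-|x-z|^2$. Integrating, and taking the supremum over paths, we get
\[
\int e^{\lambda Y(x)}dx\ge(\pi/\lambda)^{d/2}\exp\big\{\lambda(L^{[u]}_{a+b}-u)\big\}.
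\]
By \eqref{eq:shear}, the left side has expectation $(2\pi\tau/\lambda)^{d/2}\,\E e^{\lambda L_a^{[u]}}\,\E e^{\lambda L_b^{[u]}}$, where $\tau=\tau(a,b)$. The lemma follows because $u+\frac d{2\lambda}\log(2\tau)\le u(1+\log N)\le u\log(dN)$.
\end{proof}

\section{The Oscillations}\label{sec:osc}

In this section $\chi>1/2$ and $d$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
We first show that every scale contains a length at which $\Delta$ is small. Let
\[
f(n)=\frac{V(n)+An^\chi}{n},\qquad f_m^*=\max_{k\le m}f(k).
\]
Since $V$ is a supersolution and $q(n,n)=0$, we have $f(2n)\ge f(n)$. As $f(n)\to\mu_d$, it follows that $\mu_d=\sup f\ge f(1)=A$.

The function $f^*_mn-An^\chi$ is a supersolution, because $q\ge0$, and it dominates $V$ on $\{1,\dots,m\}$. Theorem~\ref{thm:compare}(2) with $N=2m$ gives $f^*_{2m}\le f^*_m+C\theta_{2m}m^{\chi-1}$. We have $\theta_{2^jm}\le2^{2j/d}(1+j)^2\theta_m$, and $2/d\le(1-\chi)/2$ for large $d$. Summing over successive doublings therefore gives
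\[
\mu_d\le f_m^*+C\theta_mm^{\chi-1}.
\]
The case $m=1$ is the stated bound on $\mu_d$. In particular $\Delta(n)=n(\mu_d-f(n))$ is finite and nonnegative. By doubling, the maximum $f^*_m$ is attained in $(m/2,m]$. Hence
\begin{equation}\label{eq:good}
\text{for every $m\ge1$ there is $k\in(m/2,m]$ with }\ \Delta(k)\le C\theta_mk^\chi.
\end{equation}

We turn to the lower bound in \eqref{eq:osc}. Let $N=\lfloor\exp(d^{1/10})\rfloor$ and $\theta=\theta_N\le Cd^{-3/10}$. Suppose that $\Delta\ge\kappa D_r^\chi$ on $\{1,\dots,m\}$, for some $m<N$ and $r\le1/20$. This is true for $m=1$ and $r=0$. By Proposition~\ref{prop:barrier}, Theorem~\ref{thm:compare}(2) applies to $F(n)=\mu_dn-An^\chi-\kappa D_r(n)^\chi$. So, for a constant $C_1$ depending only on $H$,
\[
\Delta(n)\ge\kappa D_r(n)^\chi-C_1\theta n^\chi\qquad\text{for }m<n\le\min\{2m,N\}.
\]
Put $r'=r+2C_1\theta/(\kappa\chi)$. We claim that $\Delta(n)\ge\kappa D_{r'}(n)^\chi$ for these $n$. If $D_{r'}(n)=0$, this holds because $\Delta\ge0$. Otherwise $n$ lies between $2^j(1+r')$ and $2^{j+1}(1-r')$ for some $j$, and then
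\[
D_{r'}(n)+(r'-r)n/2\le D_r(n)\le n.
\]
By the mean value theorem $\kappa D_r(n)^\chi-\kappa D_{r'}(n)^\chi\ge C_1\theta n^\chi$, which proves the claim.

Thus each doubling of $m$ increases $r$ by $C\theta$. After $\lceil\log_2N\rceil$ doublings we have $r\le Cd^{-1/5}$, so the condition $r\le1/20$ holds throughout. The lower bound follows from $D_r(n)\ge D(n)-2rn$.

For the upper bound let $j\ge0$ with $2^j\le2N/3$. Let $k_j$ be given by \eqref{eq:good} with $m=\lfloor3\cdot2^{j-1}\rfloor$. Then $\frac34\,2^j<k_j\le\frac32\,2^j$. The lower bound just proved forces $D(k_j)\le Cd^{-1/5}k_j$. For large $d$ the nearest power of two is therefore $2^j$, and $|k_j-2^j|\le Cd^{-1/5}2^j$. Since $V$ is a supersolution, $\Delta$ satisfies \eqref{eq:sub}. Proposition~\ref{prop:upper} with $r=Cd^{-1/5}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nolimit}]
By Theorem~\ref{thm:compare}(1), $X_d(t)+At^\chi+n^{-\chi}\Delta(\lfloor nt\rfloor)\to0$ in probability. Also $D(\lfloor nt\rfloor)/n\to D_0(yt)/y$. Tightness and the criterion for convergence now follow from \eqref{eq:osc}. If $b_d$ and $A'$ existed, then $b_dt\to(A-A')t^\chi$ at both $t=1/y$ and $t=2/y$. As $\chi\ne1$, this forces $A'=A$ and $b_d\to0$, which contradicts the criterion at $t=3/y$.
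\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $2\le n\le\exp(d^{1/10})$, and put
\[
\Lambda=\log(dn)\le Cd^{1/10},\qquad \zeta=d^{-1/4},\qquad u_0=\frac{K(n/5)^\chi}{2\Lambda}.
\]
For $u\ge u_0$, the error in Lemma~\ref{lem:selfav} with $N=n$ is at most $C\theta_nn^\chi\le\zeta n^\chi$. For $a+b=n$ and $\tau=\tau(a,b)$ define
\begin{align}
S(a,u)&=V(n)-V(a)-V(b)-G(u,\tau)\notag\\
&=\big[\Delta(a)+\Delta(b)-\Delta(n)\big]+q(a,b)+\big[K\tau^\chi-G(u,\tau)\big].\label{eq:S}
\end{align}
We claim that, with probability at least $1-d^{-1/8}$, every maximizer satisfies
\begin{equation}\label{eq:claim}
W_n>u_0,\quad\text{and}\quad S(T_n,u)\le3\zeta n^\chi\ \text{ for some }u\in[W_n,e^\delta W_n].
\end{equation}

Let $\ell=V(n)-\zeta n^\chi$. By Theorem~\ref{thm:compare}(1), $\P(L_n<\ell)\le Cd^{-3/20}$. It remains to exclude paths of value at least $\ell$ which violate \eqref{eq:claim}.

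Consider first paths with no weight above $u_0$. Cut at $\lfloor n/2\rfloor$ and use Lemmas~\ref{lem:cut}, \ref{lem:selfav} and~\ref{lem:insert}. This gives
\[
\av{L_n^{[u_0]}}{\lambda_{u_0}}\le V(n)+\zeta n^\chi-\tfrac12K(n/5)^\chi.
\]
By Markov's inequality, $\P(L_n^{[u_0]}\ge\ell)\le e^{-cd}$.

Next let $u=e^{j\delta}u_0$ with $j\ge1$. Suppose that the largest weight $w$ of a path lies in $(e^{-\delta}u,u]$ and is collected at $(a,x)$. The value of the path is then at most $w+L^u(0,0;a,x)+L^u(a,x;n,0)$. Sum over the points of $\cP_a$, and use Markov's inequality, \eqref{eq:band} and Lemma~\ref{lem:selfav}. The probability that some such path has value at least $\ell$ is at most
\begin{equation}\label{eq:first}
Cd\,\exp\big\{G(u,\tau)/u-\lambda_u\big(S(a,u)-2\zeta n^\chi\big)\big\}.
\end{equation}
There are at most $e^{C\Lambda}$ pairs $(a,u)$ with $u\le e^2n^\chi$. For those with $S(a,u)>3\zeta n^\chi$, the bound \eqref{eq:first} is at most $\exp(C\Lambda-cd^{3/4})$. If instead $u=e^yn^\chi$ with $y>2$, then $S(a,u)\ge-G(u,\tau)\ge uy/4$, and \eqref{eq:first} is at most $Cd\,e^{-(\alpha-1)y/8}$. These terms sum to at most $e^{C\Lambda-cd}$. This proves \eqref{eq:claim}.

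For part (1), let $n$ be a power of two. Then $\Delta(n)\le Cd^{-\chi/5}n^\chi$. On the event \eqref{eq:claim}, with $a=T_n$, formula \eqref{eq:S} and $\Delta\ge0$ give
\[
q(a,b)+\big[K\tau^\chi-G(u,\tau)\big]\le\big(3\zeta+Cd^{-\chi/5}\big)n^\chi=o(u_0).
\]
The last step uses $\chi>1/2$. Both terms on the left are nonnegative and $u\ge u_0$, so \eqref{eq:Gmax} gives $u_\tau/u\to1$. In particular $\tau^\chi\ge cu_0$, and Proposition~\ref{prop:q} gives $a/b\to1$. Thus $T_n\sim n/2$ and $W_n\sim u_\tau\sim(Hn/4)^\chi$.

For part (2), by \eqref{eq:S} and \eqref{eq:claim} it suffices to find $n\in[m,C_0m]$, $n\ge2$, such that
\begin{equation}\label{eq:off}
\Delta(a)+\Delta(n-a)-\Delta(n)\ge c_0n^\chi\qquad\text{whenever }|a/n-1/2|\le c_0.
\end{equation}
Choose $k$ with $m\le2^k<2m$. Let $J$ be a large integer, $C_0=2^{J+3}$ and $c_0\le1/(64J)$. For $0\le j\le J$ let
\[
I_j=\Big\{n\in\Z:\ |n-3\cdot2^{k+j}|\le\frac{2J-j}{8J}\,2^{k+j}\Big\},\qquad e_j=\min_{I_j}\Delta.
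\]
These sets lie in $[m,C_0m]$. If $j\ge1$, $n\in I_j$ and $|a/n-1/2|\le c_0$, then $a$ and $n-a$ belong to $I_{j-1}$.

Suppose that \eqref{eq:off} fails for every $n\in I_1\cup\dots\cup I_J$. Then $e_j\ge2e_{j-1}-c_02^{(k+j+2)\chi}$ for each $j\ge1$, and hence
\[
2^{-J}e_J\ge e_0-Cc_02^{k\chi},
\]
with $C$ independent of $J$. But \eqref{eq:osc} gives $e_0\ge c2^{k\chi}$ and $2^{-J}e_J\le C2^{-J(1-\chi)}2^{k\chi}$. This is a contradiction once $J$ is large and $c_0$ is small.
\end{proof}

\section{Proofs for Section~\ref{sec:prelim}}\label{sec:deferred}

\begin{proof}[Proof of Proposition~\ref{prop:q}]
Let $x=1+b/a\ge2$ and $y=1+a/b$. Then $b=\tau x$, $a=\tau y$ and $1/x+1/y=1$. Hence $q=\tau^\chi(Ag-K)$, where $g=x^\chi+y^\chi-(x+y)^\chi$. At $x=2$ we have $g=2^{1+\chi}-4^\chi=K/A$. Since $dy/dx=-y^2/x^2$, we find, with $p=x/(x+y)$,
\[
x^2\frac{dg}{dx}=\chi(x+y)^{1+\chi}\big[p^{1+\chi}-(1-p)^{1+\chi}-(2p-1)\big].
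\]
The bracket vanishes at $p=1/2$ and at $p=1$, and is strictly concave in between. It is therefore positive for $x>2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
The function $D_r$ is $1$-Lipschitz and satisfies $D_r(2x)=2D_r(x)$. Fix $\beta\in(0,1/20]$ with $2+20\beta\le2^{1/\chi}$, and put $\kappa=2^{-\chi}Q(1/(1-\beta))$. Let $a\le b$.

Suppose first that $a<(1-\beta)b$. Since $\tau\ge a/2$, we have $q(a,b)\ge\kappa a^\chi$. Now \eqref{eq:sub} follows from $D_r(a+b)^\chi\le D_r(b)^\chi+a^\chi$.

Suppose next that $a\ge(1-\beta)b$, and that $D_r(a)$ and $D_r(b)$ are both at most $b/10$. The nearest points $a',b'$ of $\bigcup_j2^j[1-r,1+r]$ then lie in $[0.85b,1.1b]$. Points of different intervals of this union have ratio at least $18/11$, so $a'$ and $b'$ lie in the same interval. Hence $a'+b'$ lies in the next one, and $D_r(a+b)\le D_r(a)+D_r(b)$. This suffices, because $x^\chi$ is subadditive and $q\ge0$.

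In the remaining case $M=\min\{D_r(a),D_r(b)\}\ge b/10-\beta b\ge b/20$. Then
\[
D_r(a+b)=2D_r\Big(\frac{a+b}2\Big)\le2M+\beta b\le2^{1/\chi}M,
\]
so $D_r(a+b)^\chi\le D_r(a)^\chi+D_r(b)^\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Note that $k_0=1$, so $\Phi(1)\le r$. For $2\le n\le N$ choose $j$ with $2^{j+1}\le n<2^{j+2}$. Then $n/5\le k_j<n$, and \eqref{eq:sub} gives $\Phi(n)\le\Phi(n-k_j)+Cn^\chi$. By iteration,
\begin{equation}\label{eq:crude}
\Phi(n)\le Cn^\chi\qquad(n\le N).
\end{equation}

Now let $2^J$ be a power of two nearest to $n$, so that $2n/3\le2^J\le4n/3$. Put $\ell=D(n)+2rn$, and let $i\ge0$ be the least integer with $2^i\ge4\ell$. If $i>J$, then $n\le6\ell$ and \eqref{eq:crude} suffices.

Otherwise set $n_J=n$ and $n_j=n_{j+1}-k_j$ for $i\le j<J$. Both $n_j$ and $k_j$ are within $\ell\le2^j/4$ of $2^j$. Proposition~\ref{prop:q} therefore gives $q(k_j,n_j)\le C\ell2^{j(\chi-1)}$, and
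\[
\Phi(n)\le\Phi(n_i)+\sum_{j=i}^{J-1}\big(r2^{j\chi}+C\ell2^{j(\chi-1)}\big)\le\Phi(n_i)+C\ell^\chi.
\]
Here we used $rn^\chi\le(rn)^\chi$. If $i\ge1$, then $n_i\le9\ell$ and \eqref{eq:crude} bounds $\Phi(n_i)$. If $i=0$, then $n_0=1$ and $\Phi(1)\le r\le\ell^\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
We use the following case of the theorem in \cite{C}. Let $X=F(g)$, where $g$ is a standard Gaussian vector and $F$ is convex and Lipschitz. Then $\lambda\mapsto\av X\lambda$, extended by $\E X$ at $0$, is convex on $[0,\infty)$. (This follows from the variational formula of \cite{BD,B}, which reads
\[
\av X\lambda=\sup_{\xi}\E\Big[F\Big(B_1+\lambda\int_0^1\xi_s\,ds\Big)-\frac\lambda2\int_0^1|\xi_s|^2ds\Big],
\]
with $B$ a Brownian motion and $\xi$ adapted and square integrable.) Put $t=\lambda'/\lambda$. If such an $X$ satisfies $X\le L^u_n$, then
\begin{equation}\label{eq:minorant}
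\av X{\lambda'}\le(1-t)V^u(n)+t\av{L^u_n}\lambda.
\end{equation}
A finite convex function is an increasing limit of Lipschitz convex functions. So \eqref{eq:minorant} holds without the Lipschitz assumption. By Fatou's lemma, it is enough to write $L_n^u$ as an almost sure limit of variables $X_j\le L^u_n$, each a convex function of a standard Gaussian vector.

We first check that a standard Gumbel variable is a convex function of a standard normal one. Let $\varphi$ and $\mathcal N$ be the normal density and distribution function. The function in question is $-\log(-\log\mathcal N(g))$. Now $\mathcal N(g)/\varphi(g)=\int_0^\infty e^{gy-y^2/2}dy$ is log-convex. Hence $\varphi/\mathcal N$ is log-concave, and so is its tail integral $-\log\mathcal N(g)=\int_g^\infty\varphi/\mathcal N$, as required.

Partition $[-j,j)^d$ into cubes of side $2^{-j}$. For $0<i<n$ and a cube $U$, let $w_{i,U}$ be the largest weight of $\cP_i$ in $U$. The variables $\alpha\log w_{i,U}$ are independent standard Gumbel variables plus a constant. Set
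\[
X_j=\max_{U_1,\dots,U_{n-1}}\Big\{\sum_{i=1}^{n-1}\psi_u(w_{i,U_i})-\frac12\sum_{i=1}^n\ \sup_{x\in U_{i-1},\,y\in U_i}|y-x|^2\Big\},
\]
with $U_0=U_n=\{0\}$. Then $X_j\le L_n^u$. Moreover $\liminf_jX_j$ is at least the value of any fixed path, so $X_j\to L^u_n$. Since $\psi_u(w)$ is increasing and convex in $\log w$, the variable $X_j$ is a nondecreasing convex function of the Gumbel variables. It is therefore a convex function of a standard Gaussian vector.
\end{proof}

\end{document}
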